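\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defin}{Definition}

\newcommand\B{{\mathcal B}}
\newcommand\Co{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\Lp{{\mathcal L}}
\newcommand\R{{\mathbb R}}
\newcommand\To{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\de{d^\flat}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Determinants from quasicompactness]{Dynamical determinants of Anosov maps from quasicompactness alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liverani's theorem that the zeros of the dynamical determinant of a $\Co^{r+1}$ Anosov diffeomorphism are, in a disk growing with $r$, the inverse eigenvalues of the transfer operator. The proof consists of an integration by parts and an interpolation. It needs only a bound on the essential spectral radius on one Banach space of distributions, however that space is built, and it gives a larger disk than the original argument.
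\end{abstract}
\maketitle

\section{Introduction}

Dynamical determinants recover the spectrum of a transfer operator from periodic orbits; see \cite{Ba} for an account of the subject. This note concerns an Anosov diffeomorphism $T$, its determinant $\de$, defined in \eqref{eq:det}, and the transfer operator $\Lp$ that pushes densities forward.

For analytic systems the theory goes back to \cite{Ru,Rugh,Fr}. In finite smoothness, Kitaev \cite{Ki} extended $\de$ holomorphically to a large disk. Liverani \cite{Li} was the first to identify its zeros, in a smaller disk, with the inverse eigenvalues of $\Lp$, using the spaces of \cite{GL}. Baladi and Tsujii \cite{BT} then did so in Kitaev's disk. For flows see \cite{GLP,DZ}.

These identifications require much more than the quasicompactness of $\Lp$. In \cite{Li} one needs a scale of spaces, sharp bounds for mollifiers on that scale, shadowing, distortion, and uniform control of the derivatives of perturbed periodic orbits and of their invariant splittings. In \cite{BT} one needs a Paley--Littlewood decomposition and approximation numbers. The simplest proof we know is that of Liverani and Tsujii \cite{LT}, which starts from ten properties (P1)--(P10) of anisotropic spaces. Three concern a space for $T$. The other seven provide a second space for $T^{-1}\times T$, place the singular kernel of the identity in its dual and an iterate of that kernel in the space itself, and assert that mollifiers converge on both spaces. Checking them means reopening the construction of the spaces.

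We show that the first three properties suffice. Subtract from $\Lp$ a smooth operator of finite rank, so as to obtain an operator $A$ of small spectral radius. The difference between the $n$-th periodic orbit sum and the corresponding sum over eigenvalues is then, up to a negligible error, the value at $0$ of the distribution
\[
\text{``}\,u_n(y)=\text{trace of $A^n$ composed with the translation by $y$}\,\text{''}.
\]
The Fourier coefficients of $u_n$ are matrix elements of $A^n$, so each is exponentially small. An integration by parts shows that $u_n$ grows at most polynomially in $\Co^r$ near $0$. By interpolation $u_n(0)$ is exponentially small, and this is the theorem. No mollifier ever acts on the Banach space, and we use neither a product system, nor invariant manifolds, nor shadowing.

Several ingredients are borrowed. Balancing a mollification scale against $n$ is the strategy of \cite{Li} (see \cite{NS} for a recent use with random maps), and Lemma \ref{lem:smooth}(a) is a form of the main technical estimate of \cite{Li}. We allow a polynomial loss in it, and this is what makes a short proof possible. That proof combines Mather's view of hyperbolicity as invertibility on sequence spaces \cite{Mat}, Lewowicz's quadratic forms \cite{Le}, and the finite dimensional form of Malliavin's integration by parts \cite{Mal}. Splitting $\Lp$ into a compact part and a part of small spectral radius is also the starting point of \cite{BT}.

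Section \ref{sec:res} states the results and reduces them to a trace estimate. Section \ref{sec:key} derives this estimate from Lemma \ref{lem:smooth}, which is proved in Section \ref{sec:smooth}. As in \cite{Li}, we work on a torus; the appendix treats other manifolds. The one dynamical result we quote is the existence of quasicompact realizations of $\Lp$ \cite{GL}, which is also an input of \cite{Li} and \cite{LT}.

\begin{rem}
The letter $C$ denotes constants which may depend on $T$, $r$, the Banach space and the parameter $\sigma$ below, but never on $n,N,j,k,l$ or $\ve$. We put $|\psi|_{\Co^l}=\max_{|\alpha|\le l}\sup|\partial^\alpha\psi|$, whatever the number of variables.
\end{rem}

\section{The results}\label{sec:res}

Let $X=\To^d$ and $e_\xi(x)=e^{2\pi i\xi\cdot x}$ for $\xi\in\Z^d$. Let $r\ge1$ be an integer and $T$ a $\Co^{r+1}$ Anosov diffeomorphism of $X$; thus $d\geq 2$. Fix $\lambda>1$ strictly smaller than the expansion rates of $DT$ on $E^u$ and of $DT^{-1}$ on $E^s$. Functions are viewed as distributions through $(f,\phi)=\int f\phi\,dx$. On the space $\D'_r$ of distributions of order $r$, set $(\Lp h,\phi)=(h,\phi\circ T)$. Finally, for small $z$,
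\begin{equation}\label{eq:det}
\de(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\Gamma_n\Big),\qquad
\Gamma_n=\sum_{T^nx=x}|\det(\Id-D_xT^n)|^{-1}.
\end{equation}

\begin{defin}\label{def:type}
Let $p\ge0$ and $0\le q\le r$ be integers and $\rho\in(0,1)$. A complex Banach space $\B\subset\D'_r$ is \emph{of type $(p,q,\rho)$} if:
\begin{itemize}
\item[(B1)] $\Co^\infty$ is a dense subspace of $\B$, and $\|f\|\le C|f|_{\Co^p}$ for $f\in\Co^\infty$;
\item[(B2)] $|(h,\phi)|\le C\|h\|\,|\phi|_{\Co^q}$ for $h\in\B$, $\phi\in\Co^\infty$;
\item[(B3)] $\Lp$ is bounded on $\B$, with essential spectral radius at most $\rho$.
\end{itemize}
\end{defin}

\begin{prop}[Gou\"ezel--Liverani]\label{prop:GL}
If $p,q\ge1$ are integers with $p+q<r$, the complexified space $\B^{p,q}$ of \cite{GL} is of type $(p,q,\lambda^{-\min\{p,q\}})$.
\end{prop}

Here (B3) is \cite[Theorem 2.3]{GL}, the inclusion in $\D'_r$ and (B2) are \cite[Proposition 4.1]{GL}, and (B1) is immediate from the definition of the norm.

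Given $\B$ of type $(p,q,\rho)$ and $\sigma\in(\rho,1)$, let $\Pi$ be the spectral projector for the finitely many eigenvalues of modulus at least $\sigma$. Write $P_\sigma=\Lp\Pi$ and $R=\Lp-P_\sigma$. Then $P_\sigma$ has finite rank, $\Lp^n=P_\sigma^n+R^n$, and the spectral radius of $R$ is strictly less than $\sigma$.

\begin{thmm}\label{thm:main}
Let $\B$ be of type $(p,q,\rho)$ and put
\[
\kappa=\frac{r}{r+p+q+d}.
\]
For each $\sigma\in(\rho,1)$, the function $\de(z)\det(\Id-zP_\sigma)^{-1}$ extends holomorphically and without zeros to $|z|<\sigma^{-\kappa}$. Hence $\de$ extends holomorphically to $|z|<\rho^{-\kappa}$. In this disk $z$ is a zero of order $m$ if and only if $1/z$ is an eigenvalue of $\Lp$ on $\B$ of algebraic multiplicity $m$. If $T\in\Co^\infty$, then $\de$ is entire.
\end{thmm}

\begin{rem}
Taking $p=q=\lfloor(r-1)/2\rfloor$ in Proposition \ref{prop:GL} gives a radius of about $\lambda^{r/4}$ when $r\gg d$. This is to be compared with $\lambda^{r/8}$ in \cite{Li}, $\lambda^{r/4}$ (with no dependence on $d$) in \cite{LT}, and $\lambda^{r/2}$ in \cite{Ki,BT}. We do not recover the last radius.
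\end{rem}

The main theorem of \cite{Li} is formulated for an arbitrary \emph{adapted scale} $\{\B^s\}_{s\le s_r}$ with parameter $\theta\in(0,1)$ \cite[Definition 1]{Li}. The axioms of such a scale include the following, for $1\le s\le s_r$.
\begin{itemize}
\item[(i)] $\Co^\infty$ is dense in $\B^s\subset\D'_r$, and $|(h,\phi)|\le C\|h\|_s|\phi|_{\Co^r}$, $\|fh\|_s\le C|f|_{\Co^r}\|h\|_s$.
\item[(ii)] $\Lp$ is bounded on $\B^s$, compact from $\B^s$ to $\B^{s-1}$, and $\|\Lp^nh\|_s\le C\theta^{sn}\|h\|_s+C\|h\|_{s-1}$. By Hennion's theorem \cite{He}, this bounds the essential spectral radius on $\B^s$ by $\theta^s$.
\item[(iii)] $\|Q_\ve-\Id\|_{\B^s\to\B^{s-l}}\le C\ve^l$ for $l<s$ and small $\ve$, where $Q_\ve$ is the convolution with $\ve^{-d}\beta(\cdot/\ve)$ for a fixed $\beta\in\Co^\infty_c(\R^d)$.
\end{itemize}

\begin{cor}[{\cite[Theorem 1]{Li}}]\label{cor:Li}
Given an adapted scale, assume that $\bar s_r:=\lfloor s_r/(4(1+d/s_r))\rfloor$ is positive. Then $\de$ is holomorphic in $|z|<\theta^{-\bar s_r}$, and its zeros there are, with multiplicity, the inverse eigenvalues of $\Lp$ on $\B^{\bar s_r}$. Equivalently, for each $\sigma\in(\theta,1)$, if $P$ is the part of $\Lp|_{\B^{\bar s_r}}$ with eigenvalues of modulus at least $\sigma^{\bar s_r}$, then $\de(z)\det(\Id-zP)^{-1}$ is holomorphic and has no zeros in $|z|<\sigma^{-\bar s_r}$.
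\end{cor}

Everything follows from the next estimate.

\begin{lem}\label{lem:key}
In the setting of Theorem \ref{thm:main}, $|\Gamma_n-\Tr P_\sigma^n|\le Cn^{d+r}\sigma^{\kappa n}$ for all $n\ge1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $z$,
\[
\de(z)\det(\Id-zP_\sigma)^{-1}=\exp\Big(-\sum_{n\ge1}\frac{z^n}n(\Gamma_n-\Tr P_\sigma^n)\Big).
\]
By Lemma \ref{lem:key} the series converges for $|z|<\sigma^{-\kappa}$. Since $\kappa<1$, letting $\sigma\downarrow\rho$ gives the assertion on the zeros. If $T\in\Co^\infty$, use Proposition \ref{prop:GL} with $p=q$ arbitrarily large and $r$ so large that $\kappa\ge1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Li}]
By (i) and (ii), $\B^s$ is of type $(r,r,\theta^s)$. Theorem \ref{thm:main}, applied to $\B^{s_r}$, gives the radius $\theta^{-s_rr/(3r+d)}$, and
\[
\frac{s_r\,r}{3r+d}\ge\frac{s_r^2}{4(s_r+d)}\ge\bar s_r\qquad\text{whenever }s_r\le4r.
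\]
This last condition always holds. Indeed, (i) and (iii) give $|\hat\beta(\ve\xi)-1|=|((Q_\ve-\Id)e_\xi,e_{-\xi})|\le C\ve^{s_r-1}|\xi|^{2r}$ for $\xi\neq0$. Taking $\ve=t/|\xi|$, with $t$ large and fixed, and letting $|\xi|\to\infty$, we find $s_r\le2r+1$.

It remains to recall why the eigenvalues of modulus greater than $\theta^{\bar s_r}$ are the same on $\B^{s_r}$ and $\B^{\bar s_r}$ (cf.\ \cite[Appendix A]{BT}). For $f,\phi\in\Co^\infty$, the function $((z-\Lp)^{-1}f,\phi)$ is the same on both spaces for large $z$, hence for $|z|>\theta^{\bar s_r}$ by meromorphic continuation. So the spectral projectors agree on $\Co^\infty$. They have finite rank and $\Co^\infty$ is dense, so their ranges coincide.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Hyperbolicity enters through the following lemma, which involves no anisotropic space. Let $\nu_n$ be the image of Lebesgue measure under $x\mapsto x-T^nx$.

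\begin{lem}\label{lem:smooth}
There is a ball $U=\{|y|<\delta\}\subset X$ with the following properties.
\begin{itemize}
\item[(a)] For $n\geq1$, the measure $\nu_n$ has on $U$ a density $\gamma_n$ with $\gamma_n(0)=\Gamma_n$ and $|\gamma_n|_{\Co^r(U)}\le Cn^{d+r}$.
\item[(b)] For $f,g\in\Co^\infty$, $j\ge1$ and $k\ge0$, the function
\[
c(y)=\int_X f(x)\,g\big(T^k(T^jx+y)\big)\,dx
\]
satisfies $|c|_{\Co^r(U)}\le C(j+k)^r|f|_{\Co^r}|g|_{\Co^r}$.
\end{itemize}
\end{lem}

\subsection*{Removing the eigenvalues}
Write $w\otimes g$ for the operator $h\mapsto(h,g)w$. Let $\{w_a\}$ be a basis of the range $G$ of $\Pi$. The $w_a$ are linearly independent distributions, so there are $g_a\in\Co^\infty$ with $(w_a,g_{a'})=\delta_{aa'}$. The operator $A_0=\Lp(\Id-\sum_aw_a\otimes g_a)$ vanishes on $G$, and $A_0-R$ takes values in $G$. Hence $A_0^{n+1}=A_0R^n$, and so $\|A_0^m\|<\sigma^m$ for some $m$. This inequality persists if each $w_a$ is replaced by a nearby $f_a\in\Co^\infty$. Thus
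\begin{equation}\label{eq:A}
K=\sum_af_a\otimes g_a,\quad A=\Lp(\Id-K)\qquad\text{satisfy}\qquad\|A^n\|\le C\sigma^n.
\end{equation}
Telescoping twice, with $j\ge1$ and $k,l\ge0$,
\begin{equation}\label{eq:tele}
\Lp^n-A^n=\sum_{j=1}^n\Lp^jKA^{n-j}
=\sum_{j+k=n}\Lp^jK\Lp^k-\sum_{j+l+k=n-1}\Lp^j(KA^l\Lp K)\Lp^k.
\end{equation}
By the first equality, $(\Lp^n-A^n)-P_\sigma^n=R^n-A^n$ has rank at most $Cn$. Its norm is at most $C\sigma^n$, so
\begin{equation}\label{eq:rank}
|\Tr(\Lp^n-A^n)-\Tr P_\sigma^n|\le Cn\sigma^n.
\end{equation}
Also $KA^l\Lp K=\sum_{a,a'}(A^l\Lp f_{a'},g_a)\,f_a\otimes g_{a'}$. So, by the second equality, $\Lp^n-A^n$ is a linear combination, with bounded coefficients, of at most $Cn^2$ operators $\Lp^j(f_a\otimes g_{a'})\Lp^k$ with $j\ge1$ and $j+k\le n$.

\subsection*{Translated traces}
For a bounded operator $S$ on $\B$, let $u_S$ be the distribution on $X$ with Fourier coefficients $\hat u_S(\xi)=(Se_{-\xi},e_\xi)$. By (B1) and (B2),
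\begin{equation}\label{eq:four}
|\hat u_S(\xi)|\le C\|S\|(1+|\xi|)^{p+q}.
\end{equation}
For $S=\Lp^n$ we have $\hat u_S(\xi)=\int e_{-\xi}(x-T^nx)\,dx$, that is, $u_S=\nu_n$. For $S=\Lp^j(f\otimes g)\Lp^k$ we have
\[
\hat u_S(\xi)=(\Lp^jf,e_\xi)(\Lp^ke_{-\xi},g)=\iint f(x)\,g(T^kx')\,e_{-\xi}(x'-T^jx)\,dx\,dx'.
\]
In this case $u_S$ is the function $c$ of Lemma \ref{lem:smooth}(b), and $u_S(0)=(\Lp^{j+k}f,g)=\Tr S$. By linearity and Lemma \ref{lem:smooth}, the distribution $u_n:=u_{A^n}=u_{\Lp^n}-u_{\Lp^n-A^n}$ is a $\Co^r$ function on $U$, with
\begin{equation}\label{eq:un}
|u_n|_{\Co^r(U)}\le Cn^{d+r},\qquad u_n(0)=\Gamma_n-\Tr(\Lp^n-A^n).
\end{equation}

\subsection*{Interpolation}
Fix $\vf\in\Co^\infty_c(\{|y|<1\})$ with $\int\vf=1$ and $\int y^\alpha\vf=0$ for $0<|\alpha|<r$. For $\ve\le\delta$ put $\vf_\ve=\ve^{-d}\vf(\cdot/\ve)$. Taylor's formula and \eqref{eq:un} give
\[
|u_n(0)-(u_n,\vf_\ve)|\le Cn^{d+r}\ve^r,
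\]
while \eqref{eq:A} and \eqref{eq:four} give
\[
|(u_n,\vf_\ve)|\le C\sigma^n\sum_{\xi\in\Z^d}(1+|\xi|)^{p+q}|\hat\vf(\ve\xi)|\le C\sigma^n\ve^{-p-q-d}.
\]
With $\ve=\delta\sigma^{n/(r+p+q+d)}$ we obtain $|u_n(0)|\le Cn^{d+r}\sigma^{\kappa n}$. By \eqref{eq:rank} and \eqref{eq:un}, this proves Lemma \ref{lem:key}. \qed

\section{Proof of Lemma \ref{lem:smooth}}\label{sec:smooth}

We treat all the points of an orbit as independent variables. For $x=(x_0,\dots,x_{N-1})\in X^N$, with indices taken modulo $N$, define
\[
F:X^N\to X^I,\qquad F(x)_i=x_{i+1}-Tx_i\quad(i\in I).
\]
Here either $I=\{0,\dots,N-1\}$, the \emph{closed} case, used for (a), or $I=\{0,\dots,N-2\}$, the \emph{open} case, used for (b). Vectors carry the Euclidean norm.

\subsection*{$F$ is a uniform submersion}
Let $\Lambda(Tx,\xi)=(x,(D_xT)^t\xi)$ be the cotangent map. The dual splitting is hyperbolic for $\Lambda$, so there is $m$ with $|\Lambda^m\omega|^2+|\Lambda^{-m}\omega|^2\ge4|\omega|^2$ for all covectors $\omega$. The continuous field of quadratic forms
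\[
b(\omega)=\sum_{k=0}^{m-1}\big(|\Lambda^k\omega|^2-|\Lambda^{k-m}\omega|^2\big)
\]
then satisfies $b(\Lambda\omega)-b(\omega)=|\Lambda^m\omega|^2+|\Lambda^{-m}\omega|^2-2|\omega|^2\ge2|\omega|^2$. By continuity there is $\delta\in(0,1/4)$ such that
\begin{equation}\label{eq:form}
b_x\big((D_xT)^t\xi\big)-b_{x'}(\xi)\ge|\xi|^2\qquad\text{whenever }|x'-Tx|<2\delta.
\end{equation}

Let $V=\{y\in X^I:|y_i|<2\delta\text{ for all }i\}$ and $x\in F^{-1}(V)$. Take $\xi\in(\R^d)^I$, and set $\xi_{N-1}=0$ in the open case. The vector $\eta=(D_xF)^t\xi$ has components $\eta_i=\xi_{i-1}-(D_{x_i}T)^t\xi_i$; in particular $|\eta|\le C|\xi|$. Summing \eqref{eq:form} over $i$ and shifting the index in the second term,
\[
|\xi|^2\le\sum_{i=0}^{N-1}\big[b_{x_i}(\xi_{i-1}-\eta_i)-b_{x_i}(\xi_{i-1})\big]\le C|\xi|\,|\eta|.
\]
Hence $M=DF\,(DF)^t$ is invertible on $F^{-1}(V)$, with $\|M^{-1}\|\le C$.

\subsection*{Integration by parts}
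For a coordinate vector $\tau$ of $(\R^d)^I$, the vector field $v=(DF)^tM^{-1}\tau$ on $F^{-1}(V)$ solves $DF\,v=\tau$. The matrix $DF$ is a shift minus a block diagonal matrix with blocks $D_{x_i}T$. So $DF$ and its partial derivatives of order at most $r$ have operator norm at most $C$. By the identity $\partial M^{-1}=-M^{-1}(\partial M)M^{-1}$, the same is true of $M^{-1}$, and therefore $|v|_{\Co^r}\le C$. A divergence has $Nd$ terms, so
\begin{equation}\label{eq:div}
|\dv(\psi v)|_{\Co^{l-1}}\le CN|\psi|_{\Co^l}\qquad(1\le l\le r).
\end{equation}

For $\psi$ bounded and continuous on $F^{-1}(V)$, let $F_*\psi$ be the density of the image of $\psi\,dx$ under $F$. Since $F$ is a proper submersion over $V$, this density is continuous on $V$, and $|F_*\psi|\le|\psi|_{\Co^0}F_*1$. If $\psi\in\Co^1$ and $\phi\in\Co_c^\infty(V)$, then
\[
\int\partial_\tau\phi\;F_*\psi=\int\psi\,v\cdot\nabla(\phi\circ F)=-\int\dv(\psi v)\,\phi\circ F.
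\]
Thus $\partial_\tau F_*\psi=F_*\dv(\psi v)$. Iterating this identity and using \eqref{eq:div}, we see that $F_*\psi\in\Co^r(V)$ when $\psi\in\Co^r$, and
\begin{equation}\label{eq:ibp}
|\partial^\alpha F_*\psi(y)|\le CN^{|\alpha|}\,|\psi|_{\Co^r}\,F_*1(y)\qquad(y\in V,\ |\alpha|\le r).
\end{equation}

\subsection*{Conclusion}
The change of variables $x\mapsto(x_0,F(x)_0,\dots,F(x)_{N-2})$ is triangular, with Jacobian one.

In the open case it shows that $F_*\psi(y)=\int\psi(x)\,dx_0$, where $x_{i+1}=Tx_i+y_i$. In particular $F_*1=1$. Take $N=j+k+1$ and $\psi(x)=f(x_0)g(x_{N-1})$, and set every $y_i$ except $y_{j-1}$ equal to zero. Then $F_*\psi=c(y_{j-1})$, and \eqref{eq:ibp} is (b).

In the closed case take $N=n$. Now $F_*1$ is the sum of $|\det DF|^{-1}$ over the preimages. The same change of variables gives, for $y\in X$ with $|y|<2\delta$,
\[
\gamma_n(y):=F_*1(0,\dots,0,y)=\sum_{x-T^nx=y}|\det(\Id-D_xT^n)|^{-1}.
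\]
This is the density of $\nu_n$, and $\gamma_n(0)=\Gamma_n$. By \eqref{eq:ibp},
\begin{equation}\label{eq:self}
|\partial^\alpha\gamma_n|\le Cn^{|\alpha|}\gamma_n\qquad(|\alpha|\le r).
\end{equation}
The case $|\alpha|=1$ and Gronwall's inequality give $\gamma_n(y)\le C\gamma_n(y')$ for $|y|<\delta$ and $|y'-y|<\delta/n$. Integrating in $y'$, and recalling that $\nu_n$ has mass one, we get $\gamma_n(y)\le Cn^d$. With \eqref{eq:self}, this is (a). \qed

\appendix
\section{Other manifolds}

Let $X$ be any compact connected smooth manifold of dimension $d$, equipped with a smooth volume. Proposition \ref{prop:GL} holds in this generality. We show that Theorem \ref{thm:main} holds too, with $2d$ in place of $d$ in the definition of $\kappa$. The disk still contains that of \cite{Li}, since $sr/(3r+2d)\ge s^2/(4(s+d))$ for $s\le2r$.

Embed $X$ in $\To^{2d}$ by Whitney's theorem. Let $\pi:\Omega\to X$ be the nearest point projection from a thin tubular neighborhood, and put $\tilde T=T\circ\pi$. Define $b$ on $X$ as before and set
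\[
\tilde b_x(\xi)=b_{\pi x}(\xi^\top)-2|\xi^\perp|^2,
\]
where $\xi^\top$ and $\xi^\perp$ are the tangent and normal components of $\xi$ at $\pi x$. For $x\in X$, the vector $(D_x\tilde T)^t\xi$ is tangent to $X$ and depends only on the component of $\xi$ tangent at $Tx$. Hence $\tilde b_x((D_x\tilde T)^t\xi)-\tilde b_{Tx}(\xi)\ge2|\xi|^2$. So \eqref{eq:form} holds for $\tilde T$ and $\tilde b$ on $\Omega$, once $\Omega$ and $\delta$ are small. Decrease $\delta$ if necessary and choose $\chi\in\Co_c^\infty(\Omega,[0,1])$ equal to one within distance $2\delta$ of $X$. The choice of a smooth volume does not affect Definition \ref{def:type}, so we use $\pi_*(\chi\,dx)$.

Section \ref{sec:smooth} now applies to $\tilde T$, with $F$ defined on $\Omega^N$. In the closed case $F$ is proper over $V$, and $\nu_n$ is taken to be the image of $\chi\,dx$ under $x\mapsto x-\tilde T^nx$. Again $\gamma_n(0)=\Gamma_n$, because the periodic points lie in $X$ and $D\tilde T^n$ annihilates the normal directions there. In the open case take $\psi(x)=\chi(x_0)f(\pi x_0)g(\pi x_{N-1})$. This function and the successive divergences have compact support in $x_0$, which replaces properness, and $F_*1\le1$. Thus (b) holds for
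\[
c(y)=\int\chi(x)f(\pi x)\,g\big(T^k\pi(\tilde T^jx+y)\big)\,dx .
\]

In Section \ref{sec:key}, define $u_S$ on $\To^{2d}$ by $\hat u_S(\xi)=(S\,\pi_*(\chi e_{-\xi}\,dx),\,e_\xi|_X)$. Integration along the fibers of $\pi$ is bounded in $\Co^p$, so \eqref{eq:four} holds. The same two computations give $u_{\Lp^n}=\nu_n$ and, for $S=\Lp^j(f\otimes g)\Lp^k$, $u_S=c$ on $U$ with $c(0)=\Tr S$. The rest of the argument is unchanged.

\end{document}
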